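\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

\title{{\bf
{\large A RIGIDITY ESTIMATE FOR DEGREE ONE MAPS OF $S^2$}\\
{\large VIA THE AM--GM INEQUALITY}
}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof, with an explicit constant, of the rigidity estimate of Bernand-Mantel, Muratov and Simon \cite{BMS} for degree one maps from $S^2$ to $S^2$.
\end{abstract}

\section{Introduction}

Let $S^2$ be the unit sphere in $\R^3$, and denote the energy of $u\in W^{1,2}(S^2,S^2)$ by
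$$E(u)=\frac12\int|Du|^2.$$
Smooth maps are dense in $W^{1,2}(S^2,S^2)$ by \cite{SU}, and $u$ is said to have degree one if it is a $W^{1,2}$ limit of smooth maps of degree one. It is classical that the least energy in this class is $4\pi$, and that the minimisers are the M\"obius maps, i.e.\ the orientation-preserving conformal diffeomorphisms of $S^2$.

Bernand-Mantel, Muratov and Simon \cite{BMS} made this quantitative. They proved the following, with an unspecified universal constant in place of $27$.

\begin{thm}
\label{main}
For every $u\in W^{1,2}(S^2,S^2)$ of degree one, there is a M\"obius map $v$ with
$$\int|D(u-v)|^2\leq 27\,[E(u)-4\pi].$$
\end{thm}

Topping \cite{T} gave a second proof, which rests on the bubbling theory of the harmonic map flow and on a {\L}ojasiewicz inequality from \cite{T97}. The simplest earlier proof that we know, and the closest to ours, is that of Hirsch and Zemas \cite{HZ}. It builds on a proof of Liouville's theorem found in \cite[Appendix A]{LZ}, and was extended to higher dimensions by Guerra, Lamy and Zemas \cite{GLZ}. Hirsch and Zemas observe that a map with mean zero and energy near $4\pi$ is close to a linear map $x\mapsto Ax$. Most of their work goes into replacing $A$ by a rotation. For maps that are $W^{1,2}$ close to the identity, they do this by expanding the degree, applying Wente's isoperimetric inequality and making a perturbative analysis of the singular values of $A$. They then reach general maps by contradiction, using a compactness lemma for minimising sequences.

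We keep their first observation, and also their idea of expanding the degree about the linear part. What is new here is Lemma \ref{key}, which produces the rotation for \emph{every} smooth degree one map. We group the error terms in the expansion so that they can be bounded pointwise, and then use the arithmetic-geometric mean (AM--GM) inequality to pass from a determinant to a trace. This removes the closeness assumption, Wente's inequality, the perturbative analysis and the compactness lemma.

\section{The linear part of a map}

We write $\fint=\frac1{4\pi}\int_{S^2}$, so that $\fint x_ix_j=\frac13\delta_{ij}$. Given a smooth map $u:S^2\to S^2$, let
$$\ell(x)=Ax:=3\fint (x\cdot y)\,u(y)\,dy,\qquad w:=u-\ell.$$
Thus $\ell$ is the $L^2$-orthogonal projection of $u$ onto the linear maps $S^2\to\R^3$, and $w$ is orthogonal to all linear maps. Since $|u|=1$, we have
\begin{equation}
\label{sup}
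|\ell(x)|\leq 3\fint|x\cdot y|\,dy=\frac32\qquad\text{for all }x\in S^2.
\end{equation}

Let $\partial_1,\partial_2$ denote the derivatives along an orthonormal basis $e_1,e_2$ of $T_xS^2$ with $e_1\times e_2=x$. For smooth $f,g,h:S^2\to\R^3$, set
$$V(f,g,h):=\frac12\fint f\cdot(\partial_1g\times\partial_2h+\partial_1h\times\partial_2g).$$
The usual integral formula for the degree reads $\deg u=V(u,u,u)$. We recall why the trilinear form $V$ is symmetric. Symmetry in $g,h$ is clear. Symmetry in $f,g$ follows from Stokes' theorem, because the exterior derivative of the one-form $(f\times g)\cdot dh$, evaluated on $(e_1,e_2)$, is
$$f\cdot(\partial_1g\times\partial_2h+\partial_1h\times\partial_2g)
-g\cdot(\partial_1f\times\partial_2h+\partial_1h\times\partial_2f).$$

\begin{lemma}
\label{key}
If $u:S^2\to S^2$ is smooth and of degree one, then there is a rotation $v\in SO(3)$ such that
$$1-\fint u\cdot v\leq 2\fint|Dw|^2.$$
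\end{lemma}

\begin{proof}
The map $\partial_1\ell\times\partial_2\ell=Ae_1\times Ae_2=(\cof A)x$ is linear, so $V(w,\ell,\ell)=0$. Also $V(\ell,\ell,\ell)=\fint\det(Ax,Ae_1,Ae_2)=\det A$. Substituting $u=\ell+w$ into the formula for the degree therefore gives
$$1=\det A+3V(\ell,w,w)+V(w,w,w)=\det A+\fint(u+2\ell)\cdot(\partial_1w\times\partial_2w).$$
Here $|u+2\ell|\leq4$ by \eqref{sup}, and $|\partial_1w\times\partial_2w|\leq\frac12|Dw|^2$. Hence
\begin{equation}
\label{det}
1-\det A\leq2\fint|Dw|^2.
\end{equation}

Take a singular value decomposition $A=P\diag(s_1,s_2,s_3)\,Q$, with signs arranged so that $P,Q\in SO(3)$ and $s_1\geq s_2\geq|s_3|$. Put $v(x)=PQx$ and
$$t:=\fint u\cdot v=\fint\ell\cdot v=\frac{s_1+s_2+s_3}{3}.$$
The first expression shows that $t\leq1$, and the last that $t\geq0$. Thus
$$\det A=s_1s_2s_3\leq t^3\leq t,$$
where the first inequality is AM--GM if $s_3\geq0$ and is trivial otherwise. The lemma now follows from \eqref{det}.
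\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Suppose first that $u$ is smooth, in which case we will obtain the constant $26$.

As in \cite{T,HZ}, we begin by arranging that $u$ has mean zero, using a variant of Hersch's balancing argument \cite{H}. For $a$ in the closed unit ball, let
$$\varphi_a(x)=a+(1-|a|^2)\frac{x+a}{|x+a|^2},\qquad x\in S^2\setminus\{-a\}.$$
This is a M\"obius map of $S^2$ if $|a|<1$, and is the constant $a$ if $|a|=1$. The function $\Phi(a):=\fint u\circ\varphi_a$ is continuous on the closed ball by dominated convergence, and equals $u$ on the boundary. It must vanish at some interior point $a$, or else $\Phi/|\Phi|$ would contract $u$ to a constant. The energy, the degree and $\int|D(u-v)|^2$ are unchanged when $u$ and $v$ are both pre-composed with $\varphi_a$. So we may assume that $\fint u=0$.

Write $u=\ell+w$ as above, and set $\delta:=\frac1{4\pi}[E(u)-4\pi]$. The lowest eigenvalues of $-\Delta$ on $S^2$ are $0$, $2$ and $6$, and the first two eigenspaces consist of the constant and the linear functions respectively. The components of $w$ are orthogonal to both, so $\fint|Dw|^2\geq6\fint|w|^2$. Using $|u|=1$ and $-\Delta\ell=2\ell$, we obtain the observation of \cite{HZ} mentioned in the introduction:
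\begin{equation}
\label{gap}
2\delta=\fint\big(|Du|^2-2|u|^2\big)=\fint\big(|Dw|^2-2|w|^2\big)\geq\frac23\fint|Dw|^2.
\end{equation}
The rotation $v$ of Lemma \ref{key} satisfies $|Dv|^2=2$ and $-\Delta v=2v$. Integrating by parts, and then applying the lemma and \eqref{gap}, we find that
$$\fint|D(u-v)|^2=2\delta+4\Big(1-\fint u\cdot v\Big)\leq2\delta+8\fint|Dw|^2\leq26\,\delta.$$
Multiplying by $4\pi$ settles the smooth case.

For general $u$, choose smooth degree one maps $u_i\to u$ in $W^{1,2}$. The M\"obius maps $v_i$ that we have found for them satisfy
\begin{equation}
\label{limit}
\limsup_{i\to\infty}\int|D(u-v_i)|^2\leq26\,[E(u)-4\pi].
\end{equation}
If $E(u)>4\pi$, take $v=v_i$ with $i$ large. If $E(u)=4\pi$, then $u$ is itself a M\"obius map.
\end{proof}

\begin{rmk}
The classical description of the minimisers was used only in the last sentence, and \eqref{limit} lets us do without it. Since $\varphi_a^{-1}=\varphi_{-a}$, we have $v_i=R_i\circ\varphi_{-a_i}$ with $R_i\in SO(3)$ and $|a_i|<1$. Along a subsequence, $R_i\to R$ and $a_i\to a$, so $v_i\to v:=R\circ\varphi_{-a}$ in $L^2$ by dominated convergence. If $E(u)=4\pi$, then \eqref{limit} gives $Dv=Du\not\equiv0$. Hence $v$ is not constant, so it is a M\"obius map, and $\int|D(u-v)|^2=0$ as required.
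\end{rmk}

\end{document}
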